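\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bs}{{\boldsymbol\sigma}}
\newcommand{\vir}{^{\rm vir}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\coker}{coker}
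\DeclareMathOperator{\im}{im}

\title{Schubert Structure Constants in the Equivariant\\ K-Theory of the Flag Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every Schubert structure constant in the equivariant K-theory of the variety of complete flags is, up to sign and a fixed monomial, the multidegree of an explicit effective cycle in a space of matrices. A Gr\"obner degeneration of this cycle gives a formula that is positive in the sense of Griffeth and Ram. For the basis of ideal sheaves the cycle is irreducible, and we deduce log-concavity properties of the structure constants.
\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $T$ be the diagonal torus of $G=GL_n(\bC)$, $n\ge2$, and let $Fl$ be the variety of complete flags in $\bC^n$. The ring $K_T(Fl)$ has two Schubert bases over $R(T)=\mathbb Z[t_1^{\pm1},\ldots,t_n^{\pm1}]$. One consists of the classes $\cO^u$ of the structure sheaves of the opposite Schubert varieties $X^u$, $u\in S_n$. The other consists of the classes $\xi^u$ of the ideal sheaves $\cO_{X^u}(-\partial X^u)$ of their boundaries. We study the three families of structure constants defined by
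\begin{equation}\label{e.constants}
\cO^u\cO^v=\sum_w d_{u,v}^{\,w}\,\cO^w,\qquad
\xi^u\cO^v=\sum_w q_{u,v}^{\,w}\,\cO^w,\qquad
\xi^u\xi^v=\sum_w p_{u,v}^{\,w}\,\xi^w .
\end{equation}
The $d_{u,v}^{\,w}$ include the structure constants of all Grassmannians and partial flag varieties of $G$.

The constant $d_{w,v}^{\,w}=q_{w,v}^{\,w}$ is the restriction of $\cO^v$ to the $T$-fixed point indexed by $w$. For Grassmannians, Kreiman \cite{Kr} obtained a positive formula for it in two steps: the restriction is the class of a subvariety of an affine space, and this subvariety degenerates to a union of coordinate subspaces. In this paper we carry out both steps for all the constants in (\ref{e.constants}).

\subsection*{Positivity}

Griffeth and Ram \cite{GR} conjectured that $(-1)^{l(u)+l(v)+l(w)}d_{u,v}^{\,w}$ is a sum of products of terms $t_b/t_a-1$ and $t_b/t_a$ with $a<b$. Graham and Kumar \cite{GK} made a similar conjecture for $p_{u,v}^{\,w}$. Anderson, Griffeth and Miller \cite{AGM}, extending work of Brion \cite{Br1}, proved both by means of vanishing theorems. Positive formulas are known in special cases, including restrictions to fixed points \cite{Kr,Wi}, Grassmannians \cite{PY,WZ}, and two-step flag varieties \cite{KZ}. For the ordinary cohomology of $Fl$, positive formulas for all structure constants were recently given by Spink and Tewari \cite{ST}, Lam \cite{La}, and Hodges and Yin \cite{HY}. The last of these places the constants in $\#\mathrm P$.

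Our formula (Theorem \ref{t.formula}) applies to all $u,v,w$ in equivariant K-theory, and each of its terms has the form predicted by Griffeth and Ram. For $p_{u,v}^{\,w}$ and $q_{u,v}^{\,w}$ we obtain more than positivity. These constants are defined as Euler characteristics, but we show that they are classes of \emph{irreducible} varieties. Their coefficients therefore satisfy the Khovanskii--Teissier inequalities (Theorem \ref{t.concave}).

The formula is geometric. Its coefficients are multiplicities of coordinate subspaces in a Gr\"obner degeneration, and we do not have a tableau description of them. In particular, we do not obtain a K-theoretic rule of the kind proved in \cite{HY}.

\subsection*{Gr\"obner Degeneration}

In \cite{Kr}, as in Knutson and Miller \cite{KM}, the K-class of a union of coordinate subspaces depends on how the subspaces intersect. We avoid this by passing from K-theory to cohomology before degenerating. The passage rests on the identity
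\[
1-t_b/t_a=-(t_b-t_a)/t_a,
\]
which also underlies the familiar relation between isobaric and ordinary divided differences. We interpret the denominators $t_a$ as the weights of additional coordinates, namely the entries of three matrices whose sum is zero. For $d_{u,v}^{\,w}$, the cycle is built by alternately sweeping out along a pencil of flags and cutting by one equation. This device goes back to work of Joseph \cite{Jo} and Hotta \cite{Ho} on orbital varieties.

\subsection*{Representations of Quivers}

The main difficulty is to show that these matrix equations have few enough solutions. They resemble the equations for nilpotent Higgs fields, whose solutions have the right dimension for symplectic reasons \cite{Lau}. In our equations the source and the target of the matrices carry independent flags, and no symplectic form is available. We use instead a result on general representations of quivers (Proposition \ref{p.quiver}), whose proof follows the dimension counts of Schofield \cite{Sc}.

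\vspace{1em}

Section \ref{s.results} defines the cycles and states the theorems. Section \ref{s.affine} collects facts about multidegrees. Section \ref{s.class} proves the theorems, assuming two lemmas. The first lemma, an identity at fixed points, is proved in Section \ref{s.fixed}. The second, a bound on dimensions, is proved in Sections \ref{s.quiver} and \ref{s.dimension}.

\section{Statement of Results}\label{s.results}

Put $\nu=\binom n2$ and $t^\delta=t_1^{n-1}t_2^{n-2}\cdots t_{n-1}$. Let $E$ and $E^-$ be the flags with $E_c=\langle e_1,\ldots,e_c\rangle$ and $E^-_c=\langle e_n,\ldots,e_{n-c+1}\rangle$. For a flag $B$ and $\sigma\in S_n$, the \textbf{Schubert cell}
\[
\Omega_\sigma(B)=\{F\in Fl\mid \dim(F_i\cap B_c)=\#\{j\le i\mid \sigma(j)\le c\}\text{ for all }i,c\}
\]
has dimension $l(\sigma)$. We set $X_w=\overline{\Omega_w(E)}$ and $X^u=\overline{\Omega_{w_0u}(E^-)}$. For triples $\bB=(B^1,B^2,B^3)$ and $\bs=(\sigma_1,\sigma_2,\sigma_3)$, put $\Omega_\bs(\bB)=\bigcap_k\Omega_{\sigma_k}(B^k)$. Let $U$ be the group of upper unitriangular matrices, and for $g\in U$ put
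\[
\bB(g)=(E^-,gE^-,E).
\]
We say that a matrix $\phi\in M_n=M_n(\bC)$ \textbf{maps $B$ to $B'$} if $\phi(B_c)\subset B'_c$ for all $c$. It does so \textbf{strictly} if $\phi(B_c)\subset B'_{c-1}$ for all $c\geq1$.

The constants (\ref{e.constants}) vanish unless $u,v\le w$. Fix such $u,v,w$, and put
\[
\bs=(w_0u,w_0v,w),\qquad \epsilon=(-1)^{l(u)+l(v)+l(w)} .
\]
The pairs $(h,N)$ with $h\in U$ and $N\in\Omega_\bs(\bB(h))$ form an irreducible variety. We fix a general such pair and write $\bN=(N^1,N^2,N^3)=\bB(h)$.

We label the three families by the subsets $I=\{3\},\{1,3\},\{1,2\}$:
\[
c^{\{3\}}=d_{u,v}^{\,w},\qquad c^{\{1,3\}}=q_{u,v}^{\,w},\qquad c^{\{1,2\}}=p_{u,v}^{\,w}.
\]
Let $\cA^I$ be the set of $(g,\phi_1,\phi_2,\phi_3)\in U\times M_n^3$ such that
\begin{equation}\label{e.ambient}
\phi_1+\phi_2+\phi_3=0,\qquad \phi_k\text{ maps }B^k(g)\text{ to }N^k,\text{ strictly if }k\notin I .
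\end{equation}
Thus $\phi_1$ and $h^{-1}\phi_2g$ are lower triangular and $\phi_3$ is upper triangular. The set $\cA^I$ is an affine space with the following coordinates:
\begin{itemize}
\item the entries $g_{ab}$ of $g$, for $a<b$;
\item the entries $z_{ab}$ of $h^{-1}\phi_2g$, for $a>b$;
\item the diagonal entries $z_{bb}$ of $h^{-1}\phi_2g$ if $I=\{1,2\}$, or of $\phi_1$ if $I=\{1,3\}$.
\end{itemize}
The torus acts by $g\mapsto tgt^{-1}$ and $\phi_k\mapsto\phi_kt^{-1}$. Written additively, the \textbf{weights} of the coordinates are $\wt(g_{ab})=t_b-t_a$ and $\wt(z_{ab})=t_b$. A $T$-stable cycle $Y$ on $\cA^I$ has a \textbf{multidegree} $[Y]\in\mathbb Z[t_1,\ldots,t_n]$, its class in equivariant cohomology.

\subsection*{The Cycles $Y^I$}

If $|I|=2$, let $Y^I$ be the closure of the set of points of $\cA^I$ at which
\begin{equation}\label{e.Y}
\phi_1\text{ is invertible},\quad F=\phi_1^{-1}N\in\Omega_\bs(\bB(g)),\quad \phi_k\text{ maps $F$ strictly to $N$ for }k\notin I .
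\end{equation}

For $I=\{3\}$ we first construct cycles $Y_0,\ldots,Y_l$ on $Fl^3\times M_n^3$, where $l=l(w)$. Let $Y_0$ be the closure of the set of $(\bB,\phi_1,\phi_2,\phi_3)$ with $\sum\phi_k=0$ such that, for $k=1,2$,
\[
B^3\in\Omega_{\sigma_k}(B^k),\qquad \phi_k\text{ maps $B^k$ strictly to $N^k$ and $B^3$ strictly to $N$}.
\]
Let $c_j=\#\{j'>j\mid w(j')<w(j)\}$. Let $i_1,\ldots,i_l$ be the concatenation of the sequences $(j,j+1,\ldots,j+c_j-1)$ for $j=n-1,\ldots,1$. There is a unique chain of flags $N=N^{(0)},\ldots,N^{(l)}=E$ in which $N^{(r)}$ differs from $N^{(r-1)}$ only in dimension $i_r$. With $i=i_r$, we obtain $Y_r$ from $Y_{r-1}$ in two steps.
\begin{itemize}
\item[] \textbf{Sweep.} Form $\pi^*\pi_*Y_{r-1}$, where $\pi$ is the $\bP^1$-bundle that forgets $B^3_i$.
\item[] \textbf{Cut.} Intersect with the divisor of the section $B^3_i/B^3_{i-1}\to N^{(r)}_{i+1}/N^{(r)}_i$ induced by $\phi_3$.
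\end{itemize}
Finally, $Y^{\{3\}}$ is the restriction of $Y_l$ to the triples $\bB=\bB(g)$, $g\in U$.

\begin{thm}\label{t.class}
(i) Every cut above is a proper intersection, so $Y^{\{3\}}$ is an effective cycle on $\cA^{\{3\}}$. If $|I|=2$, then $Y^I$ is irreducible or empty.

\noindent (ii) In all three cases $Y^I$ has codimension $\nu$, and $[Y^I]=\epsilon\,t^\delta c^I$.
\end{thm}

Give $t_b$ degree $b$, so that all coordinates have positive degree. We order monomials first by degree. In a given degree, the larger monomial is the one with fewer factors $z_{ab}$ from column $b=1$, then the one with fewer factors from column $2$, and so on. Remaining ties are broken lexicographically. The cycle $Y^I$ degenerates under this term order to $\sum_D m_DW_D$. Here $D$ runs over the sets of $\nu$ coordinates, $W_D$ is the subspace on which they vanish, and the $m_D$ are nonnegative integers.

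Define the \textbf{index} of $g_{ab}$ to be $a$, and that of $z_{ab}$ to be $b$. List the elements of each $D$ as $x_1,\ldots,x_\nu$ in order of weakly decreasing index. Write $t^\delta=t_{\mu_1}\cdots t_{\mu_\nu}$ with $\mu_1\ge\cdots\ge\mu_\nu$.

\begin{thm}\label{t.formula}
We have
\[
c^I=\epsilon\sum_D m_D\prod_{j=1}^{\nu}\frac{\wt(x_j)}{t_{\mu_j}} .
\]
If $m_D\ne0$, then $x_j$ has index at least $\mu_j$ for all $j$. Hence every factor has the form
\[
\Big(\frac{t_b}{t_a}-1\Big)\frac{t_a}{t_\mu}\quad(\mu\le a<b)\qquad\text{or}\qquad\frac{t_b}{t_\mu}\quad(\mu\le b).
\]
\end{thm}

\begin{thm}\label{t.concave}
Let $c$ be $p_{u,v}^{\,w}$ or $q_{u,v}^{\,w}$.

\noindent (i) Write $\epsilon\,t^\delta c=\sum_Ja_Js^J$, where $s_1=t_1$ and $s_i=t_i-t_{i-1}$ for $i>1$. Then $a_J\ge0$, the set $\{J\mid a_J\neq0\}$ is M-convex, and
\[
a_J^2\ \ge\ a_{J+e_i-e_j}\,a_{J-e_i+e_j}\qquad\text{for all }J,i,j.
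\]
(ii) Expand $\epsilon c$ as a polynomial in the variables $t_{m+1}/t_m-1$, $1\le m<n$. For each $m$, the coefficients of the monomials $(t_{m+1}/t_m-1)^j$, $j\ge0$, form a log-concave sequence with no internal zeros.
\end{thm}

\begin{ex}
Let $n=2$, and let $s$ be the transposition.

Take $u=v=\mathrm{id}$, $w=s$ and $I=\{1,2\}$. Condition (\ref{e.Y}) forces $\phi_3=0$, so $\phi_2$ is lower triangular. Thus $Y^I$ is the hypersurface
\[
h_{12}z_{22}-g_{12}(z_{11}+h_{12}z_{21})=0 .
\]
Its leading monomial is $z_{22}$, so $p_{u,v}^{\,w}=-t_2/t_1$.

Take $u=v=w=s$ and $I=\{3\}$. On $Y_0$ the three flags coincide. The sweep frees $B^3$, and the cut has two components, given by $B^3=B^1$ and by $\phi_3=0$. Only the second contains a triple $\bB(g)$. Thus $Y^I=\{g_{12}=0\}$, and $d_{s,s}^{\,s}=-(t_2/t_1-1)$.
\end{ex}

\begin{rem}
Setting all $t_i=1$ in a multidegree gives the degree of the fiber over a general $g\in U$. So the structure constant of \emph{ordinary} K-theory in the basis $\{\cO^w\}$ is $\epsilon$ times the multiplicity of $U\times\{0\}$ in $Y^{\{3\}}$.
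\end{rem}

\section{Equivariant Classes in Affine Spaces}\label{s.affine}

For a $T$-module $W$, let $e(W)$ be the product of the additive weights of $W^*$, and let $\lambda(W)=\prod(1-\chi)$, where $\chi$ runs over the characters of $W^*$. Let $|W|$ be the character of $\det W$. If $W$ is a subquotient of $\bC^n$, and $L,L'$ are one-dimensional subquotients, then
\begin{equation}\label{e.basic}
e(\Hom(W,\bC))=|W|,\qquad \lambda(\Hom(L,L'))=-\,e(\Hom(L,L'))/|L'| .
\end{equation}
These are identities of rational functions in $t_1,\ldots,t_n$.

Let $\cA$ be an affine space whose coordinates have positive degree. The multidegree of $W_D$ is $\prod_{x\in D}\wt(x)$, and multidegrees are preserved by Gr\"obner degeneration \cite[Chapter 8]{MS}. Every nonempty closed $T$-stable subset of $\cA$ contains the origin.

Let $\cW$ be a smooth $T$-variety with finitely many fixed points, and let $\rho$ be a proper equivariant map from $\cW$ to such an affine space. Let $\cZ$ be the zero scheme of an invariant section of an equivariant bundle $\cE$. Denote by $[\cZ]\vir$ its localized top Chern class \cite[\S14.1]{Fu}, of dimension $\dim\cW-\operatorname{rk}\cE$. If $\rho(\cZ)$ lies in a closed $T$-stable subvariety $\cA$ that is again such an affine space, then the localization theorem \cite{EG} gives the multidegree in $\cA$:
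\begin{equation}\label{e.local}
\big[\rho_*[\cZ]\vir\big]=e(\cA)\sum_{z\in\cW^T}\frac{e(\cE_z)}{e(T_z\cW)} .
\end{equation}

The next lemma is known; see \cite{Al,CLM}.

\begin{lem}\label{l.KT}
Suppose that the weights of an affine space $\cA$ are nonnegative combinations of a basis $s_1,\ldots,s_r$ of the character lattice of a torus. Let $Y\subset\cA$ be an irreducible stable subvariety, and write $[Y]=\sum a_Js^J$. Then the $a_J$ have the properties listed in Theorem \ref{t.concave}(i).
\end{lem}
\begin{proof}
For large $M$, the bundle $\cA_P$ associated with $\cA$ over $P=(\bP^M)^r$ is globally generated. Hence the set of pairs $(f,x)$, with $f$ a section and $f(x)\in Y_P$, is irreducible. For general $f$, the locus $f^{-1}(Y_P)$ has class $[Y]$, and monodromy permutes its components transitively. So $[Y]$ is a multiple of the class of an irreducible subvariety of $P$. Now apply the Khovanskii--Teissier inequalities and \cite[Theorem 4.6]{BH} to the hyperplane classes on this subvariety.
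\end{proof}

\section{The Class of $Y^I$}\label{s.class}

Let $G$ act on $Fl^3\times M_n^3$, on matrices by right multiplication. The triples $\bB$ in which $B^3$ is opposite to both $B^1$ and $B^2$ form an open set, isomorphic to $G\times^T\{\bB(g)\mid g\in U\}$. For a $G$-scheme over $Fl^3$, we call the part lying over the triples $\bB(g)$ its \textbf{slice}. Passing to a nonempty slice preserves smoothness and irreducibility, and lowers dimension by $2\nu$. In particular, $\bN$ is general among the triples with $N\in\Omega_\bs(\bN)$, up to a change of basis.

\subsection*{Reduction to a Zero Locus}

For a flag $B$ and $\sigma\in S_n$, let $Z_\sigma(B)$ be the variety of arrays of subspaces $(W_{i,c})_{0\le i,c\le n}$ of $\bC^n$, increasing in both indices, with
\[
W_{0,c}=B_c,\qquad \dim W_{i,c}=c+\#\{j\le i\mid\sigma(j)>c\}.
\]
It maps to $Fl$ by $F_i=W_{i,0}$. Call $(i,c)$ a \textbf{crossing} if $c<\sigma(i)$ and $i<\sigma^{-1}(c)$. Given $W_{i-1,c-1}\subset W_{i,c}$, the space $W_{i,c-1}$ varies in a $\bP^1$ if $(i,c)$ is a crossing, and is determined otherwise. The same holds for $W_{i-1,c}$.

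Thus $Z_\sigma(B)$ is a Bott--Samelson resolution of $X=\overline{\Omega_\sigma(B)}$, in the form used by Magyar \cite{Ma}. Over $\Omega_\sigma(B)$ we have $W_{i,c}=F_i+B_c$. The boundary $\partial$ is the sum over all crossings of the divisors $\{W_{i,c-1}=W_{i-1,c}\}$. The derived direct images of $\cO$ and $\cO(-\partial)$ are $\cO_X$ and $\cO_X(-\partial X)$ \cite[\S2.2]{Br2}.

Let $N'$ be a flag with $N\in\Omega_\sigma(N')$. Choose a basis $n_1,\ldots,n_n$ with $N_i=\langle n_j\mid j\le i\rangle$ and $N'_c=\langle n_j\mid\sigma(j)\le c\rangle$, and write matrices as $\phi=\sum n_j\otimes f_j$ with $f_j$ linear forms. For $\eta\in\{0,1\}$, define vector bundles $A^\eta\subset H^\eta$ on $Z_\sigma(B)$ by
\[
A^\eta=\{\phi\mid f_j(W_{j-\eta,\,\sigma(j)-\eta})=0\text{ for all }j\},\qquad
H^\eta=\{\phi\mid f_j(F_{j-\eta})=0\text{ for all }j\}.
\]
Their ranks are $\nu-l(\sigma)+\eta n$ and $\nu+\eta n$. The bundle $H^\eta$ consists of the matrices that map $F$ to $N$, strictly if $\eta=0$. The elements of $A^\eta$ also map $B$ to $N'$, strictly if $\eta=0$. Over $\Omega_\sigma(B)$ these two properties characterize $A^\eta$. Note also that
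\begin{equation}\label{e.W}
\phi(W_{i,c})\subset N_i+N'_c\quad\text{for }\phi\in A^1,\qquad \dim W_{i,c}=\dim(N_i+N'_c).
\end{equation}
The following lemma is proved in Section \ref{s.fixed}.

\begin{lem}\label{l.fixed}
If $B$ and $z\in Z_\sigma(B)$ are $T$-fixed, then
\[
\frac{|\cO(-\eta\partial)_z|}{\lambda(T_zZ_\sigma(B))}=(-1)^{l(\sigma)}\,\frac{e(H^\eta_z)}{e(A^\eta_z)\,e(T_zZ_\sigma(B))}.
\]
\end{lem}

Put $\eta_k=1$ for $k\in I$ and $\eta_k=0$ otherwise. Let $A_k$ be the bundle $A^{\eta_k}$ for $\sigma=\sigma_k$ and $N'=N^k$. Let $k_0=\max I$. Let $\widetilde\cW$ be the smooth irreducible $G$-variety parametrizing
\begin{itemize}
\item a flag $F$, a triple $\bB$, and points $z_k\in Z_{\sigma_k}(B^k)$ lying over $F$, for $k=1,2,3$;
\item matrices $\phi_k\in A_k$, for $k\ne k_0$.
\end{itemize}
Define $\phi_{k_0}$ by $\sum\phi_k=0$. It gives a section of $\cE=H^1/A_{k_0}$, with zero scheme $\widetilde\cZ$. Let $\cZ\subset\cW$ be the slices. The map $\rho:\cW\to U\times M_n^3$ is proper, and $\rho(\cZ)\subset\cA^I$. The class $[\cZ]\vir$ has dimension
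\[
\nu+(|I|-1)n=\dim\cA^I-\nu .
\]

\begin{lem}\label{l.virtual}
The multidegree of $\rho_*[\cZ]\vir$ is $\epsilon\,t^\delta c^I$.
\end{lem}
\begin{proof}
The bases dual to $\{\cO^w\}$ and $\{\xi^w\}$ under the Euler pairing are $\{[\cO_{X_w}(-\partial X_w)]\}$ and $\{[\cO_{X_w}]\}$ \cite{GK,AGM}. Put $Z_k=Z_{\sigma_k}(B^k(1))$. Then $c^I$ is the Euler characteristic of the product of the direct images of the three sheaves $\cO_{Z_k}(-\eta_k\partial)$. By localization in K-theory,
\[
c^I=\sum_{z}\lambda(T_FFl)^2\prod_{k=1}^3\frac{|\cO(-\eta_k\partial)_{z_k}|}{\lambda(T_{z_k}Z_k)} ,
\]
where $z=(z_1,z_2,z_3)$ runs over triples of fixed points lying over a common flag $F$. These triples are the fixed points of $\cW$, and
\[
e(T_z\cW)=e(U)\,e(T_FFl)^{-2}\prod_ke(T_{z_k}Z_k)\prod_{k\ne k_0}e(A_k).
\]
Put $\tau=t_1\cdots t_n$. By (\ref{e.basic}), $\lambda(T_FFl)=(-1)^\nu e(T_FFl)/e(H^0)$ and $e(H^1)=\tau\,e(H^0)$. Lemma \ref{l.fixed} therefore gives
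\[
c^I=\epsilon\,\tau^{|I|-1}\sum_z\frac{e(T_FFl)^2\,e(H^1)}{\prod_ke(A_k)\,e(T_{z_k}Z_k)}
=\epsilon\,\tau^{|I|-1}e(U)\sum_z\frac{e(\cE_z)}{e(T_z\cW)} .
\]
Since $e(\cA^I)=e(U)\,t^\delta\tau^{|I|-1}$, the result follows from (\ref{e.local}).
\end{proof}

\subsection*{Reduction to an Effective Cycle}

The scheme $\cZ$ can have excess dimension. We need to know that its image does not.

Let $\bs\in S_n^3$ be arbitrary for the moment, and let $\bN$ be any triple of flags. Define $S(\bs,\bN)$ to be the closed set of $(\bB,\phi)\in Fl^3\times M_n^3$ such that
\begin{itemize}
\item[(a)] $\sum\phi_k=0$, and $\phi_k$ maps $B^k$ to $N^k$, strictly if $k\ne k_0$;
\item[(b)] some $F\in\bigcap_k\overline{\Omega_{\sigma_k}(B^k)}$ is mapped to $N$ by all three $\phi_k$.
\end{itemize}
For $0\le m<n$, let $L_m$ be the set of $(\bB(g),\phi)$ with $g_{ab}=0$ whenever $a\le m$ and $a<b$, and with $\phi_k(E_m)=0$ for all $k$. Inside $\cA^I$, this is the subspace on which all coordinates of index at most $m$ vanish. Let $\cX_\bs=\{\bN\mid N\in\Omega_\bs(\bN)\}$, a product of three Schubert cells. The following lemma is proved in Section \ref{s.dimension}.

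\begin{lem}\label{l.dimension}
For every $\bs$ and general $\bN\in\cX_\bs$,

\noindent (i) $\dim S(\bs,\bN)\le3\nu$;

\noindent (ii) $\dim(S(\bs,\bN)\cap L_m)\le\binom{n-m}2$ for $0\le m<n$.
\end{lem}

We return to $\bs=(w_0u,w_0v,w)$. A point of $\rho(\cZ)$ lies in $S(\bs,\bN)$ if the diagonal of $\phi_1$ vanishes, which is automatic for $I=\{3\}$. On $L_m$, only $n-m$ of these diagonal entries can be nonzero. Every component of $\rho(\cZ)\cap L_m$ contains the origin, so Lemma \ref{l.dimension}(ii) gives
\begin{equation}\label{e.bound}
\dim(\rho(\cZ)\cap L_m)\le\binom{n-m}2+(|I|-1)(n-m).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.class}]
By Lemma \ref{l.virtual}, it suffices to prove (i) and to show that $Y^I=\rho_*[\cZ]\vir$.

Suppose that $|I|=2$, and let $k_1$ be the index not in $I$. Let $\widetilde\cZ^\circ\subset\widetilde\cZ$ be the open set where $\phi_1$ is invertible. There $\phi_{k_0}=-\phi_1-\phi_{k_1}$ is invertible too, since $\phi_1$ maps $F$ to $N$ and $\phi_{k_1}$ does so strictly. By (\ref{e.W}), for $k\in I$ the array $z_k$ is given by $W_{i,c}=\phi_k^{-1}(N_i+N^k_c)$. This holds scheme-theoretically, because an inclusion of subbundles of equal rank is an equality. Conversely, these formulas define $B^k$ and $z_k$ for any invertible $\phi_k$ with $\phi_kF=N$.

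So $\widetilde\cZ^\circ$ is isomorphic to the variety of $(B^{k_1},z_{k_1},\phi_{k_1},\phi_1)$ with $\phi_{k_1}\in A_{k_1}$ and $\phi_1$ an invertible matrix taking $F$ to $N$. This is smooth and irreducible of dimension $3\nu+n$. Its slice $\cZ^\circ$ is therefore empty, or smooth and irreducible of the expected dimension $\nu+n$. The dense subset of $\cZ^\circ$ where $F\in\Omega_\bs(\bB)$ is mapped bijectively by $\rho$ onto the set (\ref{e.Y}). Hence $Y^I$ is irreducible or empty, and $\rho_*[\cZ]\vir-Y^I$ is a class of dimension $\nu+n$ supported on $\rho(\cZ\setminus\cZ^\circ)$.

On each component of $\rho(\cZ\setminus\cZ^\circ)$ some diagonal entry of $\phi_1$ vanishes identically. Setting the other $n-1$ entries to zero and applying Lemma \ref{l.dimension}(ii) with $m=0$, we see that the component has dimension at most $\nu+n-1$. So the difference is zero.

Now suppose that $I=\{3\}$. We construct $z_3$ starting from $F$. At each crossing $(j,c)$ we choose $W_{j-1,c}$, taking $j$ in decreasing order and, for each $j$, taking $c$ in increasing order. This presents $\widetilde\cW$ as a tower of $l$ $\bP^1$-bundles over a variety that maps birationally onto $Y_0$. Replacing $W_{j,c-1}$ by $W_{j-1,c}$ at the $r$-th step gives flags $F=B^{(0)},\ldots,B^{(l)}=B^3$, and this step changes the subspace of dimension $i_r$. The flags $N^{(r)}$ arise in the same way from the array $N_i+N^3_c$.

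The bundle $\cE=\bigoplus_j(W_{j-1,w(j)-1}/F_{j-1})^*$ is filtered by line bundles, one for each crossing $(j,c)$. The corresponding equation is the vanishing of $f_j$ on $W_{j-1,c}/W_{j-1,c-1}$. It is defined on the zero locus of the earlier equations, and it is the equation of the $r$-th cut. Thus $[\widetilde\cZ]\vir$ is obtained by alternately pulling back along a $\bP^1$-bundle and intersecting with a divisor. After $r$ steps, push this class forward to $Fl^3\times M_n^3$ using the triple $(B^1,B^2,B^{(r)})$. By flat base change and the projection formula, the result is obtained from the previous one by a sweep and a cut.

The first $r$ equations imply that $\phi_3$ maps $B^{(r)}$ to $N^{(r)}$. Define $w_r$ by $N\in\Omega_{w_r}(N^{(r)})$. Then $F\in\overline{\Omega_{w_r}(B^{(r)})}$. So the zero locus of the $r$-th section on the $r$-th sweep lies in
\[
S\big((\sigma_1,\sigma_2,w_r),(N^1,N^2,N^{(r)})\big).
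\]
The triple $(N^1,N^2,N^{(r)})$ is general in $\cX_{(\sigma_1,\sigma_2,w_r)}$, because the map $N^3\mapsto N^{(r)}$ commutes with the stabilizer of $N$. By Lemma \ref{l.dimension}(i) the zero locus has dimension at most $3\nu$, whereas the sweep has pure dimension $3\nu+1$. So every cut is proper, and $Y_l$ is an effective cycle representing the image of $[\widetilde\cZ]\vir$. Passing to slices gives $Y^{\{3\}}=\rho_*[\cZ]\vir$. This holds equivariantly, since $\rho(\cZ)$ has dimension at most $\nu$, so that both sides are combinations of its components.
\end{proof}

\subsection*{Reduction to Coordinate Subspaces}

Let $Y$ be a component of $Y^I$. The following observation is used twice.
\begin{equation}\label{e.contract}
\text{If a point of $Y$ has $z_{ab}=0$ for all $b\le m$, then its projection to $L_m$ lies in $Y$.}
\end{equation}
Indeed, the projection is a limit under a one-parameter subgroup on which the weights take values $t_1<\cdots<t_m<t_{m+1}=\cdots=t_n=0$.

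\begin{proof}[Proof of Theorem \ref{t.formula}]
The formula follows from Theorem \ref{t.class}, since Gr\"obner degeneration preserves multidegrees. Let $W_D$ be a component of the degeneration of $Y$. Exactly $\binom{n-m}2$ of the $\mu_j$ exceed $m$. So it suffices to show, for each $m$, that $D$ has at least $\binom{n-m}2$ elements of index greater than $m$.

There are $2\binom{n-m}2+(|I|-1)(n-m)$ coordinates of index greater than $m$. If the claim fails, then by (\ref{e.bound}) those not in $D$ are algebraically dependent on $Y\cap L_m$. Let $f\neq0$ be a homogeneous relation among them. By (\ref{e.contract}), $f$ vanishes at all points of $Y$ where $z_{ab}=0$ for $b\le m$. So the ideal of $Y$ contains a homogeneous element $f^r+f'$, where each monomial of $f'$ involves some $z_{ab}$ with $b\le m$. In our order, the leading monomial of this element comes from $f^r$. It does not vanish on $W_D$, a contradiction.
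\end{proof}

\begin{proof}[Proof of Theorem \ref{t.concave}]
Part (i) follows from Theorem \ref{t.class} and Lemma \ref{l.KT}.

For (ii), restrict to the subtorus with $t_1=\cdots=t_m=s_1$ and $t_{m+1}=\cdots=t_n=s_1+s_2$. The coordinates of weight zero are those of the two diagonal blocks of $g$. Let $U_0$ be the space of these blocks. A multidegree can be computed over any nonempty open subset of $U_0$, so we may assume that $Y=Y^I$ dominates $U_0$.

Put $C=\binom{n-m}2$. The weight space $P$ of $s_1+s_2$ has dimension $C+n-m$. By (\ref{e.bound}) and (\ref{e.contract}), the fiber of $Y$ over a general point of $U_0$ meets $P$ in a cone of dimension at most $n-m$. Hence there is a $C$-dimensional subspace of $P$ that meets the fibers over an open subset of $U_0$ only at the origin. Over this open set, the projection from the subspace is finite on $Y$, by the graded Nakayama lemma. So $[Y]/(s_1+s_2)^C$ is a positive multiple of the multidegree of the closure of the image, which is irreducible.

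By Theorem \ref{t.class}, this quotient is $\epsilon c$ times a power of $s_1$. Since $t_{m+1}/t_m-1=s_2/s_1$, Lemma \ref{l.KT} gives (ii).
\end{proof}

\section{Weights at Fixed Points}\label{s.fixed}

In this section we prove Lemma \ref{l.fixed}. Write $T_z$ for the tangent space and $P_{i,c}=W_{i,c}/W_{i,c-1}$. The space $P_{i,c}$ is a line if $i<\sigma^{-1}(c)$, and is zero otherwise.

The $\bP^1$ at a crossing $(i,c)$ has tangent line $\Hom(W_{i,c-1}/W_{i-1,c-1},P_{i,c})$. For fixed $i$, the lines $P_{i,c}$ at the crossings are the successive quotients of a filtration of $W_{i,\sigma(i)}/F_i$. By (\ref{e.basic}),
\[
(-1)^{l(\sigma)}\frac{e(T_z)}{\lambda(T_z)}=\prod_{\text{crossings}}|P_{i,c}|
=\prod_i\frac{|\bC^n/F_i|}{|\bC^n/W_{i,\sigma(i)}|}=\frac{e(H^0_z)}{e(A^0_z)} .
\]
This is the case $\eta=0$.

The boundary divisor at a crossing $(i,c)$ is the zero locus of the natural map $P_{i-1,c}\to P_{i,c}$. For the other $(i,c)$ with $i<\sigma^{-1}(c)$, this map is an isomorphism. The product over each column $c=\sigma(j)$ therefore telescopes:
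\[
|\cO(-\partial)_z|=\prod_j\frac{|P_{0,\sigma(j)}|}{|P_{j-1,\sigma(j)}|}=\frac{t_1\cdots t_n}{\prod_j|P_{j-1,\sigma(j)}|}.
\]
The numerator is $e(H^1_z)/e(H^0_z)$. Since $W_{j-1,\sigma(j)}=W_{j,\sigma(j)}$, the denominator is $e(A^1_z)/e(A^0_z)$. This gives the case $\eta=1$.\qed

\section{Filtered Representations of Quivers}\label{s.quiver}

Let $\mathsf A$ be the path algebra of $1\to2\to\cdots\to n$. An $\mathsf A$-module is projective if all its maps are injective, that is, if it is a filtered vector space. It is injective if all its maps are surjective.

Let $Q$ be an acyclic quiver, with vertices $v$ and arrows $a:a'\to a''$. By a \textbf{module} we mean a finite-dimensional representation of $Q$ in $\mathsf A$-modules. For modules $X,X'$ put
\[
C^0(X,X')=\bigoplus_v\Hom_{\mathsf A}(X_v,X'_v),\qquad C^1(X,X')=\bigoplus_a\Hom_{\mathsf A}(X_{a'},X'_{a''}),
\]
with differential $(d\psi)_a=X'_a\psi_{a'}-\psi_{a''}X_a$. The standard resolution of $X$ gives an exact sequence
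\begin{multline*}
0\to\Hom(X,X')\to C^0\to C^1\to\Ext^1(X,X')\\
\to\bigoplus_v\Ext^1_{\mathsf A}(X_v,X'_v)\to\bigoplus_a\Ext^1_{\mathsf A}(X_{a'},X'_{a''})\to\Ext^2(X,X')\to0 ,
\end{multline*}
and the higher Ext groups vanish. We write $\hom$ and $\ext^i$ for dimensions. The Euler form $\chi=\hom-\ext^1+\ext^2$ is bilinear in dimension vectors. If all $X_v$ are projective, or all $X'_v$ are injective, then $\Ext^2(X,X')=0$ and $\Ext^1(X,X')=\coker d$.

Fix filtered vector spaces $M_v$, and let $\cM=\bigoplus_a\Hom_{\mathsf A}(M_{a'},M_{a''})$ be the space of modules $M$ with these spaces at the vertices. Fix vector spaces $V_v$, and let $\cR=\bigoplus_a\Hom(V_{a'},V_{a''})$. We regard $x\in\cR$ as a module $V_x$ on which the arrows of $\mathsf A$ act as identities. A submodule of $V_x$ is then a chain of $n$ subrepresentations. The space $C^1(M,V)$ does not depend on the arrows of $M$ or on $x$.

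\begin{prop}\label{p.quiver}
For $M\in\cM$, consider the set of pairs $(x,\varphi)\in\cR\times C^1(M,V)^*$ such that $\varphi\circ d=0$ and $\varphi$ vanishes on $C^1(M,F)$ for some submodule $F\subset V_x$ with the same dimension vector as $M$. If $M$ is general, this set has dimension at most $\dim\cR$.
\end{prop}

\begin{proof}
The functor $C^1(M,-)$ is exact. So there is a largest submodule $K\subset V_x$ such that $\varphi$ vanishes on $C^1(M,K)$, and $K$ contains $F$. Put $R=K/F$ and $\Gamma=V_x/K$. Then $\varphi\in C^1(M,\Gamma)^*$ is \textbf{faithful}: it vanishes on $C^1(M,X)$ for no nonzero submodule $X\subset\Gamma$. By exactness,
\begin{equation}\label{e.faithful}
\text{if $\psi:X\to\Gamma$ is a morphism and $\varphi(\psi\circ\zeta)=0$ for all $\zeta\in C^1(M,X)$, then $\psi=0$.}
\end{equation}

At each vertex, $F$ and $K$ are two chains of subspaces of $V_v$, and there are finitely many such pairs up to $GL(V_v)$. Fix one \textbf{type}, that is, a representative pair at each vertex. Let $\Sigma$ be the constructible set of $(M,x,K,\varphi)$ for which there is an $F$ such that $(F,K)$ has this type. We may assume that $\Sigma$ has dense image in $\cM$, and we must show that $\dim\Sigma\le\dim\cM+\dim\cR$.

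Let $\cR_{FK}\subset\cR_K\subset\cR$ be the linear spaces of representations preserving both $F$ and $K$, and preserving $K$. For $x\in\cR_{FK}$ we have modules $F_x$ and $R_x$. Let $e_2$ be the minimum of $\ext^2(R_x,R_{x'})$ over $\cR_{FK}\times\cR_{FK}$. It is attained at a general pair.

\medskip
\noindent\emph{Step 1. For all $M\in\cM$ and $x'\in\cR_{FK}$, we have $\ext^1(M,R_{x'})\ge\chi(R,\Gamma)+e_2$.}

By semicontinuity, we may assume that $M$ comes from a point $(M,x'',K,\varphi)$ of $\Sigma$, with $x''\in\cR_{FK}$. Put $\Gamma''=V_{x''}/K$. By (\ref{e.faithful}), the map $\psi\mapsto\varphi(\psi\circ-)$ embeds $\Hom(R_{x'},\Gamma'')$ in $\Ext^1(M,R_{x'})^*$. The modules $\Gamma''$ and $V_{x''}/F$ are injective at each vertex, so $\Ext^2$ into either of them vanishes. In particular, the sequence $0\to R_{x''}\to V_{x''}/F\to\Gamma''\to0$ gives a surjection $\Ext^1(R_{x'},\Gamma'')\to\Ext^2(R_{x'},R_{x''})$. Hence
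\[
\ext^1(M,R_{x'})\ge\hom(R_{x'},\Gamma'')=\chi(R,\Gamma)+\ext^1(R_{x'},\Gamma'')\ge\chi(R,\Gamma)+e_2 .
\]

\noindent\emph{Step 2. Let $G_K\subset\prod_vGL(V_v)$ be the stabilizer of $K$. Then $G_K\cdot\cR_{FK}$ has codimension at least $\chi(R,\Gamma)$ in $\cR_K$.}

Let $\mathfrak g_{FK}\subset\mathfrak g_K$ be the Lie algebras of the stabilizers of $(F,K)$ and of $K$. For $x,x'\in\cR_{FK}$, consider
\[
d_{x,x'}:\mathfrak g_K/\mathfrak g_{FK}\to\cR_K/\cR_{FK},\qquad \psi\mapsto x'\psi-\psi x .
\]
By generic smoothness, the codimension in question is $\dim\coker d_{x,x}$ for general $x$. By semicontinuity, this is at least $\dim\coker d_{x,x'}$ for a general pair $(x,x')$.

For any vertices $v,v'$ there is an exact sequence
\[
\Hom_{\mathsf A}(K_v,K_{v'})\to\Hom_{\mathsf A}(F_v,R_{v'})\to\Ext^1_{\mathsf A}(R_v,R_{v'})\to0,
\]
because $K_v$ is projective. The image of the first arrow is the space of maps $V_v\to V_{v'}$ preserving $K$, modulo those also preserving $F$. Summing over vertices and over arrows, and taking cokernels of the differentials, we get an exact sequence
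\[
\coker d_{x,x'}\to\Ext^1(F_x,R_{x'})\to\Ext^2(R_x,R_{x'}) .
\]
The module $F_x$ is isomorphic to a point of $\cM$. So by Step 1 the middle term has dimension at least $\chi(R,\Gamma)+e_2$. For a general pair the last term has dimension $e_2$. This proves Step 2.

\medskip
\noindent\emph{Step 3. For fixed $(x,K)$, the pairs $(M,\varphi)$ with $\varphi$ faithful and $\varphi\circ d=0$ form a set of dimension at most $\dim\cM-\chi(M,\Gamma)$.}

Consider the map $\cM\times C^1(M,\Gamma)^*\to C^0(M,\Gamma)^*$ given by $(M,\varphi)\mapsto\varphi\circ d$. Suppose that $\psi\in C^0(M,\Gamma)$ annihilates the image of its differential at such a pair. Varying $\varphi$ shows that $d\psi=0$. Varying $M$ shows that $\varphi(\psi\circ\zeta)=0$ for all $\zeta\in\cM=C^1(M,M)$. By (\ref{e.faithful}), $\psi=0$. So the differential is surjective, and Step 3 follows.

\medskip
The variety of all $(x,K)$, with $K\subset V_x$ of the given dimension vector, has dimension $\dim\cR+\chi(K,\Gamma)$. By Steps 2 and 3,
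\[
\dim\Sigma\le\dim\cR+\chi(K,\Gamma)-\chi(R,\Gamma)+\dim\cM-\chi(M,\Gamma).
\]
The three Euler forms cancel, because $M$ and $F$ have the same dimension vector.
\end{proof}

\begin{rem}
For fixed $x$, the $\varphi$ in Proposition \ref{p.quiver} form a cone. So for general $M$ and $x$ we have $\Ext^1(M,V_x/F)=0$ simultaneously for \emph{all} submodules $F$ with the dimension vector of $M$.
\end{rem}

\section{Bounding the Dimension of $S(\bs,\bN)$}\label{s.dimension}

In this section we prove Lemma \ref{l.dimension}. Let $S^\circ(\bs,\bN)\subset S(\bs,\bN)$ be the set of points for which the flag $F$ in condition (b) can be chosen in $\Omega_\bs(\bB)$.

\begin{lem}\label{l.open}
Let $\bN\in\cX_\bs$. At a point of $S^\circ(\bs,\bN)$, with $F$ so chosen, every $\phi_k$ maps $F$ strictly to $N$ and $B^k$ strictly to $N^k$. If $\bN$ is general, then $\dim S^\circ(\bs,\bN)\le3\nu$.
\end{lem}
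\begin{proof}
Write $\phi_k=\sum n_j\otimes f_j$ as in Section \ref{s.class}. The form $f_j$ vanishes on $F_{j-1}+B^k_{\sigma_k(j)-1}$. Adding $F_j$ to this space has the same effect as adding $B^k_{\sigma_k(j)}$. So $\phi_k$ is strict for $F$ if and only if it is strict for $B^k$. Two of the $\phi_k$ are strict by hypothesis. The third is then strict for $F$, because the sum is zero.

Let $Q$ be the quiver with three arms $(k,1)\to(k,2)\to\cdots\to(k,n)$, where the three vertices $(k,n)$ are identified. The triple $\bB$ is a representation $V_x$ of $Q$. The triple $\bN$, filtered by intersection with $N$, is a module $M$. The modules in $\cM$ whose arrows are injective on associated graded spaces form an open set that maps onto $\cX_\bs$, so we may take $M$ to be general. Intersecting $F\in\Omega_\bs(\bB)$ with the spaces $B^k_c$ gives a submodule of $V_x$ with the dimension vector of $M$.

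An element $\zeta\in C^1(M,V)$ is a family of maps $\zeta_{k,c}:N^k_c\to B^k_{c+1}$, $1\le c<n$. Since $\phi_k(B^k_{c+1})\subset N^k_c$, we can define
\[
\varphi(\zeta)=\sum_{k,c}\operatorname{tr}(\phi_k\zeta_{k,c}) .
\]
The terms with $c=n-1$ show that $\varphi$ determines the $\phi_k$. If $\zeta\in C^1(M,F)$, then each $\phi_k\zeta_{k,c}$ strictly lowers the filtration by $N$, so $\varphi(\zeta)=0$. If $\zeta=d\psi$, then the sum over $c$ telescopes to $\operatorname{tr}(\phi_k\psi_0)$, where $\psi_0$ is the component of $\psi$ at the common vertex; here we use $\phi_k(B^k_1)=0$. So $\varphi\circ d=0$, because $\sum\phi_k=0$.

The representations in $\cR$ with injective arrows map onto $Fl^3$, with fibers of dimension $\dim\cR-3\nu$. The bound now follows from Proposition \ref{p.quiver}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.dimension}]
Both dimensions are upper semicontinuous functions of $\bN\in Fl^3$. Indeed, scaling the $\phi_k$ shows that every component of $S(\bs,\bN)$ meets the complete variety $Fl^3\times\{0\}$. The action of $T$ shows that every component of $S(\bs,\bN)\cap L_m$ contains $(\bB(1),0)$. In both cases Chevalley's theorem on fiber dimension applies.

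We use induction on $\bs$ in the Bruhat order of $S_n^3$. If $\bs'<\bs$, then $\cX_{\bs'}$ lies in the closure of $\cX_\bs$. By induction and semicontinuity, both bounds hold for $S(\bs',\bN)$ when $\bN$ is general in $\cX_\bs$. So we need only consider points that lie in no such $S(\bs',\bN)$. At these points, \emph{every} flag $F$ satisfying (b) lies in $\Omega_\bs(\bB)$. Thus (i) follows from Lemma \ref{l.open}.

For (ii), note that a point of $L_m$ is fixed by the subtorus scaling $e_1,\ldots,e_m$. By Borel's fixed point theorem we may choose $F$ to be fixed by it too. Then all four flags are compatible with the decomposition
\[
\bC^n=\bC e_1\oplus\cdots\oplus\bC e_m\oplus V',\qquad V'=B^1_{n-m}=B^2_{n-m} .
\]
Let $J=\{j\mid\sigma_3(j)\le m\}$. It follows that $\sigma_1(j)=\sigma_2(j)=n+1-\sigma_3(j)$ for $j\in J$. The flags induced on $V'$ have relative positions $\bar\bs\in S_{n-m}^3$, obtained from $\bs$ by deleting the positions in $J$.

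The \textbf{jumps} of a subspace $P$ are the $j$ with $P\cap N_j\ne P\cap N_{j-1}$. The set of jumps of $N^3_m$ is $J$, and the set of jumps of $N^1_{n-m}$ and of $N^2_{n-m}$ is the complement of $J$. So the last two spaces map isomorphically onto $\bC^n/N^3_m$. The images of the spaces $N_i$, and of $N^1_c$, $N^2_c$, $N^3_{m+c}$ for $c\le n-m$, form flags $\bar N$ and $\bar\bN$ with $\bar\bN\in\cX_{\bar\bs}$. Using a basis adapted to $N$, identify $\bC^n/N^3_m$ with the coordinate subspace complementary to $J$. The map $\bN\mapsto\bar\bN$ is then a morphism $\cX_\bs\to\cX_{\bar\bs}$, and taking direct sums shows that it is surjective. So $\bar\bN$ is general.

The $\phi_k$ induce maps $\bar\phi_k:V'\to\bC^n/N^3_m$. Together with the flags on $V'$, these give a point of the slice of $S^\circ(\bar\bs,\bar\bN)$. This point determines the original one, because $\phi_k(E_m)=0$, $\phi_k(V')\subset N^k_{n-m}$ for $k=1,2$, and $\sum\phi_k=0$. By Lemma \ref{l.open} for $GL_{n-m}$, which is trivial when $n-m=1$, the slice has dimension at most $\binom{n-m}2$.
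\end{proof}

\begin{thebibliography}{AGM}

\bibitem[Al]{Al} P. Aluffi, \emph{Lorentzian polynomials, Segre classes, and adjoint polynomials of convex polyhedral cones}, Adv. Math. 437 (2024).

\bibitem[AGM]{AGM} D. Anderson, S. Griffeth, and E. Miller, \emph{Positivity and Kleiman transversality in equivariant K-theory of homogeneous spaces}, J. Eur. Math. Soc. 13 (2011).

\bibitem[BH]{BH} P. Br\"and\'en and J. Huh, \emph{Lorentzian polynomials}, Ann. of Math. 192 (2020).

\bibitem[Br1]{Br1} M. Brion, \emph{Positivity in the Grothendieck group of complex flag varieties}, J. Algebra 258 (2002).

\bibitem[Br2]{Br2} M. Brion, \emph{Lectures on the geometry of flag varieties}, in Topics in Cohomological Studies of Algebraic Varieties, Birkh\"auser, 2005.

\bibitem[CLM]{CLM} Y. Cid-Ruiz, Y. Li, and J. Matherne, \emph{Log-concavity of polynomials arising from equivariant cohomology}, preprint, 2024.

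\bibitem[EG]{EG} D. Edidin and W. Graham, \emph{Localization in equivariant intersection theory and the Bott residue formula}, Amer. J. Math. 120 (1998).

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[GK]{GK} W. Graham and S. Kumar, \emph{On positivity in $T$-equivariant K-theory of flag varieties}, Int. Math. Res. Not. (2008).

\bibitem[GR]{GR} S. Griffeth and A. Ram, \emph{Affine Hecke algebras and the Schubert calculus}, European J. Combin. 25 (2004).

\bibitem[HY]{HY} R. Hodges and H. Yin, \emph{The weight of three flags}, arXiv:2612.45309.

\bibitem[Ho]{Ho} R. Hotta, \emph{On Joseph's construction of Weyl group representations}, T\^ohoku Math. J. 36 (1984).

\bibitem[Jo]{Jo} A. Joseph, \emph{On the variety of a highest weight module}, J. Algebra 88 (1984).

\bibitem[KM]{KM} A. Knutson and E. Miller, \emph{Gr\"obner geometry of Schubert polynomials}, Ann. of Math. 161 (2005).

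\bibitem[KZ]{KZ} A. Knutson and P. Zinn-Justin, \emph{Schubert puzzles and integrability I: invariant trilinear forms}, arXiv:1706.10019.

\bibitem[Kr]{Kr} V. Kreiman, \emph{Schubert classes in the equivariant K-theory and equivariant cohomology of the Grassmannian}, arXiv preprint, 2005.

\bibitem[La]{La} T. Lam, \emph{A combinatorial rule for Schubert multiplication}, arXiv:2612.22673.

\bibitem[Lau]{Lau} G. Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988).

\bibitem[Ma]{Ma} P. Magyar, \emph{Schubert polynomials and Bott--Samelson varieties}, Comment. Math. Helv. 73 (1998).

\bibitem[MS]{MS} E. Miller and B. Sturmfels, \emph{Combinatorial Commutative Algebra}, Springer, 2005.

\bibitem[PY]{PY} O. Pechenik and A. Yong, \emph{Equivariant K-theory of Grassmannians}, Forum Math. Pi 5 (2017).

\bibitem[Sc]{Sc} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).

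\bibitem[ST]{ST} H. Spink and V. Tewari, \emph{A nonnegative formula for Schubert structure constants}, arXiv:2612.18835.

\bibitem[WZ]{WZ} M. Wheeler and P. Zinn-Justin, \emph{Littlewood--Richardson coefficients for Grothendieck polynomials from integrability}, J. Reine Angew. Math. 757 (2019).

\bibitem[Wi]{Wi} M. Willems, \emph{K-th\'eorie \'equivariante des tours de Bott. Application \`a la structure multiplicative de la K-th\'eorie \'equivariante des vari\'et\'es de drapeaux}, Duke Math. J. 132 (2006).

\end{thebibliography}

\end{document}
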